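\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\df}{def}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\li}{\ell^\infty}
\newcommand{\st}{\mathrm s}
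\newcommand{\un}{\mathrm u}

\begin{document}

\title[Shadowing for Groups of Automorphisms]{Shadowing for Groups of Automorphisms of Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which expansive actions of an arbitrary countable group $\Gamma$ by automorphisms of a compact group $G$ have shadowing. They are the actions of finite type with $\Ext^1_{\R\Gamma}(M,\li(\Gamma))=0$, where $M$ is the dual of the Lie algebra of $G$. For expansive actions this answers a question of Meyerovitch. If $\Gamma$ is exact, the criterion applies to all actions of finite type.

For polycyclic-by-finite $\Gamma$ we classify all actions with shadowing, with no restriction on the compact group. For virtually nilpotent $\Gamma$ and actions of finite type, shadowing is detected by irreducible unitary representations and implies topological stability.

Finally, we prove that all expansive actions of $\Z^k\rtimes\Z$ have shadowing if and only if this group is virtually nilpotent. The same dichotomy holds for the conjecture of Chung and Li on quotients of expansive actions. In particular, their conjecture is true for the discrete Heisenberg group.
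\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has shadowing if its sufficiently accurate approximate orbits stay uniformly close to true orbits. For a single automorphism of a compact group this property is now understood. Aoki \cite{Aoki} showed that on solenoids it amounts to hyperbolicity, and Aoki and Dateyama \cite{AD} analysed compact metrizable groups. Peng \cite{Peng} obtained a criterion for all endomorphisms of all compact groups. It says that only the identity component matters, that the finite-dimensional part of the rational dual of its centre must be hyperbolic, and that no simple factor may be periodic. For Lie groups, Peng \cite{PengLC} also showed that shadowing is decided by the differential.

Much of algebraic dynamics concerns groups of automorphisms \cite{KS,Schmidt}, and here less is known. Shadowing for group actions was studied by Pilyugin and Tikhomirov \cite{PT} and by Osipov and Tikhomirov \cite{OT}. Chung and Lee \cite{CLee} proved that, together with expansiveness, it implies topological stability. Meyerovitch \cite{Mey} proved that expansive principal algebraic actions have shadowing, and that an expansive action with shadowing on a compact abelian group has a finitely presented dual module. He observed that finite presentation is not sufficient, and asked for an algebraic interpretation of shadowing in terms of the dual \cite[Section~3]{Mey}. Bhattacharya \cite{Bh} then found an expansive action of a polycyclic group $\Z^2\rtimes\Z$ without shadowing. His example also disproves, for that group, the conjecture of Chung and Li \cite[Conjecture~3.6]{CL} that quotients of expansive actions are expansive. For $\Z^d$ the latter statement is a theorem of Schmidt \cite[Corollary~6.15]{Schmidt}.

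In this paper we give a criterion for general acting groups and for nonabelian compact groups. The method used for one map is not available. It depends on passing to quotients, and already for $\Z^2$ a quotient of a full shift can fail to have shadowing (Example~\ref{ex}). Moreover, a noncommutative group ring offers no eigenvalues to test. We linearize the shadowing problem directly, and the role of hyperbolicity is taken by the vanishing of one cohomology group.

\subsection{Main results}

Throughout, $\Gamma$ is a countable group, and actions on compact groups are by automorphisms. An action is of \emph{finite type} if it is conjugate to a subgroup of a full shift $L^\Gamma$, with $L$ a compact Lie group, defined by a rule on a finite window. In the abelian case this means that the dual module is finitely presented. We write $M(G)$ for the continuous dual of the Lie algebra of $G$. It is an $\R\Gamma$-module, equal to $\widehat G\otimes\R$ when $G$ is abelian. We abbreviate $\li(\Gamma,\R)$ to $\li$.

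\begin{theoremA}[see Theorem~\ref{thmA}]
Let a countable group $\Gamma$ act on a compact group $G$.
\begin{enumerate}
\item The action is expansive and has shadowing if and only if it is of finite type and
\[
\Hom_{\R\Gamma}(M(G),\li)=\Ext^1_{\R\Gamma}(M(G),\li)=0.
\]
\item If $\Gamma$ is exact and the action is of finite type, then it has shadowing if and only if $\Ext^1_{\R\Gamma}(M(G),\li)=0$.
\end{enumerate}
\end{theoremA}

Exact groups include all amenable, linear and hyperbolic groups. For abelian $G$, Chung and Li \cite[Theorem~3.1]{CL} proved that the action is expansive exactly when $\widehat G$ is finitely generated and $\widehat G\otimes_{\Z\Gamma}\ell^1(\Gamma)=0$. Theorem~A shows that shadowing is the same condition one degree higher: an expansive action has shadowing exactly when $\widehat G$ is finitely presented and
\[
\Tor_1^{\Z\Gamma}(\widehat G,\ell^1(\Gamma))=0.
\]
This is Corollary~\ref{cor:tor}.

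For polycyclic-by-finite groups no finiteness assumption on the action is needed. Let $G_0$ be the identity component of $G$. Then $G_0/Z(G_0)$ is a product $\prod_{i\in I}S_i$ of centre-free simple compact connected Lie groups, and $\Gamma$ permutes the factors.

\begin{theoremB}[see Theorem~\ref{thmB}]
Let a polycyclic-by-finite group $\Gamma$ act on a compact group $G$, and put $A=Z(G_0)_0$. The action has shadowing if and only if:
\begin{enumerate}
\item every finitely generated submodule $N\leq\widehat A$ lies in a finitely generated submodule $N'\leq\widehat A$ for which the restriction map $\Ext^1_{\Z\Gamma}(N',\li)\to\Ext^1_{\Z\Gamma}(N,\li)$ is zero;
\item every $i\in I$ has finite stabilizer in $\Gamma$.
\end{enumerate}
\end{theoremB}

For $\Gamma=\Z$ this is the automorphism case of the three main theorems of \cite{Peng}; see Remark~\ref{rem:Z}. For groups of polynomial growth the criterion again becomes spectral. It then yields stability without any expansiveness assumption.

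\begin{theoremC}[see Theorem~\ref{thmC}]
An action of finite type of a finitely generated virtually nilpotent group $\Gamma$ on a compact group $G$ has shadowing if and only if $\Ext^1_{\R\Gamma}(M(G),\mathcal H)=0$ for every irreducible unitary representation $\mathcal H$ of $\Gamma$. In that case it is topologically stable.
\end{theoremC}

The last theorem concerns the groups for which expansiveness alone forces shadowing.

\begin{theoremD}[see Theorems~\ref{thmD1} and~\ref{thmD2}]
Let $\Gamma$ be polycyclic-by-finite, and consider the statements:
\begin{enumerate}
\item every expansive action of $\Gamma$ on a compact group has shadowing;
\item every quotient of such an action by a closed invariant normal subgroup is expansive.
\end{enumerate}
Each of them implies that $\Gamma$ is virtually nilpotent. If $\Gamma$ has a subgroup of finite index of the form $\Z^k\rtimes\Z$, then each of them is equivalent to virtual nilpotence.
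\end{theoremD}

Thus both statements hold for the discrete Heisenberg group $H_3(\Z)$, and for certain nilpotent groups of every class. We know of no earlier group that is not virtually abelian for which either was established. We do not settle them for all nilpotent groups; the five-dimensional Heisenberg group, for example, is not covered.

Several of our tools have familiar models. Correcting an approximate solution by iterating a cohomological estimate is the method of Kazhdan \cite{Kazhdan}. The passage from $\li$ to $\ell^2$ in Theorem~C is related to results on the independence of $p$ for lower bounds of matrices, such as \cite{Tessera}. The use of recurrence in Lemma~\ref{lem:split} follows the idea of Sacker and Sell \cite{SS}. The examples for Theorem~D develop the affine examples of \cite{OT,Bh}.

Section~\ref{pre} fixes notation and collects standard facts. Sections~\ref{secA}, \ref{secB}, \ref{secC} and~\ref{secD} prove Theorems~A, B, C and~D, respectively.

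\section{Preliminaries}\label{pre}

Compact groups are Hausdorff and their homomorphisms are continuous. The identity of a compact group is $e$ and that of $\Gamma$ is $1$. We use \cite{HM} for compact groups and their Lie algebras. Norms without a subscript are supremum norms or the associated operator norms.

\subsection{Shadowing}

\begin{definition}
Let $\Gamma$ act on $G$, let $S\subseteq\Gamma$ be finite, and let $U,V$ be identity neighbourhoods. A family $(x_\gamma)_{\gamma\in\Gamma}$ in $G$ is an $(S,V)$-\emph{pseudo-orbit} if $(sx_\gamma)^{-1}x_{s\gamma}\in V$ for all $s\in S$ and $\gamma\in\Gamma$. It is $U$-\emph{shadowed} by $x\in G$ if $(\gamma x)^{-1}x_\gamma\in U$ for all $\gamma$.

The action has \emph{shadowing} if for every $U$ there are $S$ and $V$ such that every $(S,V)$-pseudo-orbit is $U$-shadowed. It is \emph{expansive} if $\bigcap_\gamma\gamma U=\{e\}$ for some $U$.
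\end{definition}

Products of actions with shadowing have shadowing, since a basic neighbourhood involves finitely many factors. The next lemma is \cite[Lemma~4.2]{Peng}, whose proof works for any acting group.

\begin{lemma}\label{lem:ext}
Let $N$ be a closed invariant normal subgroup of $G$. If the actions on $N$ and $G/N$ have shadowing, then so does the action on $G$.
\end{lemma}

\begin{proof}
Given $U$, choose $U'$ with $U'U'\subseteq U$. Choose $S_1,V_1$ such that $(S_1,V_1\cap N)$-pseudo-orbits in $N$ are $(U'\cap N)$-shadowed in $N$. Let $O\subseteq U'$ be a symmetric identity neighbourhood with $(sO)OO\subseteq V_1$ for $s\in S_1$. Shadowing on $G/N$ gives $S\supseteq S_1$ and $V\subseteq O$ such that each $(S,V)$-pseudo-orbit can be written as $x_\gamma=(\gamma x)y_\gamma o_\gamma$, with $x\in G$, $y_\gamma\in N$ and $o_\gamma\in O$. For $s\in S_1$,
\[
(sy_\gamma)^{-1}y_{s\gamma}=(so_\gamma)\,(sx_\gamma)^{-1}x_{s\gamma}\,o_{s\gamma}^{-1}\in V_1\cap N.
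\]
If $y\in N$ shadows $(y_\gamma)$, then $xy$ $U$-shadows $(x_\gamma)$.
\end{proof}

\subsection{Group shifts}

Let $L$ be a compact Lie group with Lie algebra $\mathfrak l$. An $\operatorname{Ad}$-invariant inner product on $\mathfrak l$ gives bi-invariant Riemannian distances $\rho$ on $L$ and its finite powers, for which the exponential map is $1$-Lipschitz. Different components are at infinite distance. On $L^\Gamma$ we put $\rho_\infty(x,y)=\sup_g\rho(x(g),y(g))$, and $\Gamma$ acts by $(\gamma x)(g)=x(g\gamma)$.

For a finite set $F\ni1$ and a closed subgroup $H\leq L^F$, define
\[
\df(x)=\sup_{g\in\Gamma}\rho\bigl((gx)|_F,H\bigr),\qquad
G(F,H)=\{x\in L^\Gamma:\df(x)=0\}.
\]
An action is of \emph{finite type} if it is isomorphic to some $G(F,H)$.

A homomorphism $p:G\to L$ gives an equivariant homomorphism $G\to L^\Gamma$, namely $x\mapsto(p(gx))_g$. Every identity neighbourhood of $G$ contains the kernel of some Lie quotient $p$. In particular, every expansive action embeds in some $L^\Gamma$.

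\begin{lemma}\label{lem:defect}
Let $G\leq L^\Gamma$ be closed and invariant.
\begin{enumerate}
\item Given $S$, $V$ and $\varepsilon>0$, there is a neighbourhood of $G$ in $L^\Gamma$ such that, whenever the orbit of $x$ stays in it, some $(S,V)$-pseudo-orbit $(x_\gamma)$ in $G$ satisfies $\rho(x_\gamma(1),x(\gamma))<\varepsilon$ for all $\gamma$.
\item If $G=G(F,H)$, then the action has shadowing if and only if $\rho_\infty(x,G)\to0$ as $\df(x)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the neighbourhood $GO$, where $O$ is a small open identity neighbourhood in $L^\Gamma$. If $\gamma x=x_\gamma o_\gamma$ with $x_\gamma\in G$ and $o_\gamma\in O$, then $(sx_\gamma)^{-1}x_{s\gamma}=(so_\gamma)o_{s\gamma}^{-1}$, and the claim follows.

(2) The compact invariant sets $\{\df\leq\delta\}$ decrease to $G$, so necessity follows from (1). Conversely, let $S\supseteq F$, let $V=\{y:\rho(y(1),e)<\delta\}$, and let $(x_\gamma)$ be an $(S,V)$-pseudo-orbit. Put $x(\gamma)=x_\gamma(1)$. Then $\rho(x(s\gamma),x_\gamma(s))<\delta$ for $s\in S$, so $\df(x)\leq|F|\delta$. For small $\delta$ there is $y\in G$ with $\rho_\infty(x,y)<\varepsilon$. Then $\gamma y$ and $x_\gamma$ are $(\varepsilon+\delta)$-close on $S$ for every $\gamma$. Since $S$ and $\varepsilon$ are arbitrary, the action has shadowing.
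\end{proof}

If $\Gamma$ is polycyclic-by-finite, then its group rings over $\Z$ and over fields are Noetherian, by P.~Hall \cite{Hall}. We also use the following theorem of Kitchens and Schmidt; see \cite{KS} and \cite[Theorem~4.2]{Schmidt}.

\begin{theorem}\label{thm:KS}
If $\Gamma$ is polycyclic-by-finite and $L$ is a compact Lie group, then the closed invariant subgroups of $L^\Gamma$ satisfy the descending chain condition.
\end{theorem}

For such $\Gamma$, every closed invariant $G\leq L^\Gamma$ is therefore of finite type, being the intersection of the groups $G(F,G|_F)$. A quotient $G'$ of $G$ inherits the chain condition, so it embeds in $(L')^\Gamma$ for some Lie quotient $L'$ of $G'$. Hence $G'$ is of finite type. If $G'$ is totally disconnected, then $L'$ is finite and $G'$ is expansive.

\subsection{Lie algebras and local operators}

Let $M(G)$ be the space of continuous linear functionals on the Lie algebra $\mathfrak L(G)=\Hom(\R,G)$. It is a right $\R\Gamma$-module by precomposition. One-parameter subgroups lift through surjections of compact groups, so $M(G/N)$ is a submodule of $M(G)$. We make $\li$ a right module by $(u\gamma)(g)=u(\gamma g)$. For a $\Z\Gamma$-module $N$ one has $\Ext^i_{\Z\Gamma}(N,\li)=\Ext^i_{\R\Gamma}(N\otimes\R,\li)$, and we usually omit the ring.

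Let $V,W$ be Euclidean spaces. A \emph{local operator} is a map $d:V^\Gamma\to W^\Gamma$ of the form
\[
(du)(g)=\sum_{s\in F}d_s\,u(sg),
\]
where $F\ni1$ is finite and the $d_s$ are linear. Its transpose $d^{\mathsf T}$ acts on finitely supported functionals and is a map between free right $\R\Gamma$-modules of finite rank. We write $M_d$ for the cokernel of $d^{\mathsf T}$, and call the elements of its kernel \emph{syzygies}. By linear algebra, an element of $W^\Gamma$ lies in $d(V^\Gamma)$ exactly when all syzygies vanish on it. Put
\[
Z_d=\li(\Gamma,W)\cap d(V^\Gamma).
\]
Extending $d^{\mathsf T}$ to a free resolution of $M_d$ gives
\begin{equation}\label{eq:ext}
\begin{aligned}
\Hom(M_d,\li)&=\ker d\cap\li(\Gamma,V),\\
\Ext^1(M_d,\li)&=Z_d\big/d\,\li(\Gamma,V).
\end{aligned}
\end{equation}

For $G=G(F,H)$, let $\mathfrak h$ be the Lie algebra of $H$. Take $V=\mathfrak l$ and $W=\mathfrak h^\perp\subseteq\mathfrak l^F$, and let $(du)(g)$ be the orthogonal projection of $(gu)|_F$ to $W$. We call $d$ the \emph{linearization} of $G(F,H)$. We have $\mathfrak L(G)=\ker d$, and consequently $M(G)=M_d$. Since $\exp$ is $1$-Lipschitz,
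\begin{equation}\label{eq:exp}
\df(\exp u)\leq\|du\|\qquad\text{for every }u\in\mathfrak l^\Gamma,
\end{equation}
whether or not $u$ is bounded.

\subsection{Exact groups}

We use exactness in the form of property~A. The group $\Gamma$ is \emph{exact} if, for every finite $F\subseteq\Gamma$ and $\eta>0$, there are a finite set $E$ and functions $\varphi_j\geq0$ supported in $Ej$, for $j\in\Gamma$, such that
\begin{equation}\label{eq:A}
\sum_j\varphi_j=1,\qquad\sum_j|\varphi_j(sg)-\varphi_j(g)|\leq\eta\quad(s\in F,\ g\in\Gamma).
\end{equation}
See \cite[Chapter~5]{BO} for this notion and for the exactness of amenable and hyperbolic groups, and \cite{GHW} for linear groups.

\section{Shadowing and linearization}\label{secA}

In this section we prove Theorem~A. Until the last subsection, $G=G(F,H)$ and $d$ is its linearization.

\subsection{Necessity}

\begin{proposition}\label{prop:nec}
If the action on $G$ has shadowing, then $Z_d=d\,\li(\Gamma,\mathfrak l)$.
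\end{proposition}

\begin{proof}
Near $0$, the exponential map of $L^F$ is bi-Lipschitz and identifies $\mathfrak h$ with $H$. Hence there are $\eta,c>0$ such that $\exp$ is a bi-Lipschitz chart on the ball of radius $3\eta$ in $\mathfrak l$, and
\begin{equation}\label{eq:lower}
\df(\exp v)\geq c\|dv\|\qquad\text{whenever }\|v\|\leq3\eta.
\end{equation}

We claim that $\operatorname{dist}(v,\ker d)\leq C_1\|dv\|$ for some $C_1$ and all bounded $v$. Otherwise, after subtracting elements of $\ker d$ and rescaling, we find $v_n$ with
\[
\operatorname{dist}(v_n,\ker d)=\eta,\qquad\|v_n\|\leq2\eta,\qquad\|dv_n\|\to0.
\]
By \eqref{eq:exp} and Lemma~\ref{lem:defect}, there are points $\exp v_n'\in G$ with $\|v_n'-v_n\|\to0$. By \eqref{eq:lower}, $dv_n'=0$ for large $n$. This is a contradiction.

If $\df(x)$ is small, then $x=y\exp v$ with $y\in G$ and $\|v\|\leq\eta$, and $\df(\exp v)=\df(x)$. Since $\exp(\ker d)\subseteq G$, the claim and \eqref{eq:lower} give
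\[
\rho_\infty(x,G)\leq c^{-1}C_1\df(x).
\]

Now let $u\in\mathfrak l^\Gamma$ with $du$ bounded. Apply the last estimate and \eqref{eq:exp} to $\exp(\tau u)$ for small $\tau>0$. We obtain
\[
\exp(\tau u)=y_\tau\exp(\tau v_\tau),
\]
with $y_\tau\in G$ and $\|v_\tau\|$ bounded independently of $\tau$. Along a sequence $\tau\to0$, the $v_\tau$ converge pointwise to a bounded function $v$. Then $\tau^{-1}\log y_\tau\to u-v$ pointwise. On each fixed window, $\log y_\tau$ is defined and lies in $\mathfrak h$ once $\tau$ is small. Hence $du=dv$.
\end{proof}

\subsection{Sufficiency}

The error of an approximate point of $G$ satisfies each syzygy only approximately, and there may be infinitely many independent syzygies. The next lemma reduces them to finitely many. For a finite set $E$, write $|w|_E(g)=\max_{s\in E}|w(sg)|$.

\begin{lemma}\label{lem:linear}
Suppose that $Z_d=d\,\li(\Gamma,V)$, and that either $\Gamma$ is exact or $d$ is injective on $\li(\Gamma,V)$. Then there are a local operator $b$ with $bd=0$ and a constant $C$ such that every $w\in\li(\Gamma,W)$ admits $u$ with
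\begin{equation}\label{eq:step}
\|u\|\leq C\|w\|,\qquad\|w-du\|\leq\tfrac14\|w\|+C\|bw\|.
\end{equation}
If $\Gamma$ is exact, then for a fixed finite set $E'$ one can arrange the pointwise bounds
\begin{equation}\label{eq:localstep}
|u|\leq C|w|_{E'},\qquad|w-du|\leq\tfrac14|w|_{E'}+C|bw|_{E'}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is exact. The space $Z_d$ is closed, so the open mapping theorem gives $C_0$ such that each $z\in Z_d$ equals $du$ for some $u$ with $\|u\|\leq C_0\|z\|$. Choose $E$ and $\varphi_j$ as in \eqref{eq:A}, with $\eta C_0\sum_s\|d_s\|\leq1/8$.

The unit ball of $\li(\Gamma,W)$ is compact for pointwise convergence, and the syzygies cut out the unit ball of $Z_d$ in it. Hence there are finitely many syzygies, forming a local operator $b$ with $bd=0$, and $\theta>0$ with the following property. If $\|w\|\leq1$ and $|bw(1)|\leq\theta$, then $|w-du|\leq1/8$ on $E$ for some $u$ with $\|u\|\leq C_0$. Let $E_1$ be a finite set containing $1$, $E$ and the supports of these syzygies.

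Given a bounded $w$ and $j\in\Gamma$, put $a_j=|w|_{E_1}(j)$. There is $u_j$ such that
\[
\|u_j\|\leq C_0a_j,\qquad|w-du_j|\leq\tfrac18a_j+\theta^{-1}|bw(j)|\quad\text{on }Ej.
\]
Indeed, if $|bw(j)|\geq\theta a_j$, take $u_j=0$. Otherwise, cut $w$ off outside $E_1j$, translate, divide by $a_j$, and apply the preceding paragraph. Put $u=\sum_j\varphi_ju_j$. Then $(w-du)(g)$ equals
\[
\sum_j\varphi_j(g)(w-du_j)(g)+\sum_{s\in F}d_s\sum_j\bigl(\varphi_j(g)-\varphi_j(sg)\bigr)u_j(sg).
\]
Only the indices $j\in E^{-1}Fg$ contribute. This proves \eqref{eq:localstep} with $E'=E_1E^{-1}F$, and hence \eqref{eq:step}.

Suppose next that $d$ is injective on bounded functions. Then $d^{\mathsf T}:\ell^1(\Gamma,W)\to\ell^1(\Gamma,V)$ has dense range. A dense submodule of a free $\ell^1(\Gamma)$-module of finite rank contains the columns of an invertible matrix, so it is the whole module. Thus $d^{\mathsf T}$ is a split surjection, and $d$ has a left inverse $k$ given by a matrix over $\ell^1(\Gamma)$.

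The operator $1-dk$ vanishes on $d\,\li(\Gamma,V)=Z_d$. By the Hahn--Banach theorem, its rows lie in the $\ell^1$-closure of the syzygies. So there is a local operator $b$ with $bd=0$ and $\|1-dk-b\|\leq1/4$. Take $u=kw$.
\end{proof}

Each $z\in L^F$ near $H$ is uniquely of the form $h\exp\omega(z)$, with $h\in H$ and $\omega(z)\in W$ small. The map $\omega$ is smooth and left $H$-invariant, and $|\omega(z)|=\rho(z,H)$. For $x\in L^\Gamma$ of small defect, define the \emph{error} of $x$ by
\[
w_x(g)=\omega\bigl((gx)|_F\bigr).
\]
Then $\|w_x\|=\df(x)$. Taylor's formula for $(a,v)\mapsto\omega(\exp a\exp v)$ at the origin gives, for small $w_x$ and $u$,
\begin{equation}\label{eq:taylor}
\|w_{x\exp u}-w_x-du\|\leq C_2(\|w_x\|+\|u\|)^2.
\end{equation}
The same estimate holds on each window separately.

\begin{lemma}\label{lem:quadratic}
If $b$ is a local operator with $bd=0$, then $\|bw_x\|\leq C_b\|w_x\|^2$ whenever $\df(x)$ is small enough.
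\end{lemma}

\begin{proof}
By equivariance it suffices to estimate $bw_x(1)$, which depends on the values of $w_x$ on a finite set $E$. The compact Lie group $L^{FE}$ acts smoothly on the right on $(H\backslash L^F)^E$ through its windows. Let $H_E$ be the stabilizer of the base point. It consists of the patterns whose windows at all $g\in E$ lie in $H$.

The orbit map is a smooth embedding of the compact manifold $H_E\backslash L^{FE}$, so its inverse is Lipschitz near the base point. Hence $x|_{FE}=y\exp v$, with $y\in H_E$ and $|v|=O(\|w_x\|)$. Extend $v$ by zero. Applying \eqref{eq:taylor} to the windows of $y$ gives $w_x=dv+O(\|w_x\|^2)$ on $E$. Since $bdv=0$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:suff}
Under the hypotheses of Lemma~\ref{lem:linear}, the action on $G$ has shadowing.
\end{proposition}

\begin{proof}
Let $\delta=\df(x)$ be small. Choose $u$ as in \eqref{eq:step} for $w=w_x$, and put $x'=x\exp(-u)$. Then $\rho_\infty(x,x')\leq C\delta$. By \eqref{eq:taylor} and Lemma~\ref{lem:quadratic},
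\[
\df(x')\leq\tfrac14\delta+\bigl(CC_b+C_2(1+C)^2\bigr)\delta^2\leq\tfrac12\delta.
\]
Iterating this step gives a uniformly convergent sequence. Its limit lies in $G$ and is within $2C\delta$ of $x$. Lemma~\ref{lem:defect} completes the proof.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}\label{thmA}
Let $\Gamma$ act on a compact group $G$.
\begin{enumerate}
\item The action is expansive and has shadowing if and only if it is of finite type and $\Hom(M(G),\li)=\Ext^1(M(G),\li)=0$.
\item If $\Gamma$ is exact and the action is of finite type, then it has shadowing if and only if $\Ext^1(M(G),\li)=0$.
\end{enumerate}
Moreover, an action of finite type is expansive if and only if $\Hom(M(G),\li)=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:exp} and \eqref{eq:lower}, the points of $G(F,H)$ uniformly close to $e$ are the exponentials of the uniformly small elements of $\ker d$. This gives the last assertion. In view of \eqref{eq:ext} and Propositions~\ref{prop:nec} and~\ref{prop:suff}, it remains to show that an expansive action with shadowing is of finite type. For abelian $G$ this is due to Meyerovitch \cite{Mey}.

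Embed $G$ in $L^\Gamma$. Choose $\eta>0$ such that the closed $\eta$-ball about $e$ in $L$ contains no nontrivial subgroup, and $e$ is the only $y\in G$ with $\rho_\infty(y,e)\leq2\eta$. The groups $G_F=G(F,G|_F)$ decrease to $G$. By compactness, there is $F$ such that every $y\in G_F$ with $\rho_\infty(y,e)\leq2\eta$ satisfies $\rho(y(1),e)\leq\eta$. By invariance, such a point satisfies $\rho_\infty(y,e)\leq\eta$. Thus the closed $\eta$-ball about $e$ in $(G_F,\rho_\infty)$ is a subgroup, and so it is trivial.

If $F'\supseteq F$ is large, shadowing and Lemma~\ref{lem:defect}(1) show that every $x\in G_{F'}$ is within $\eta$ of some $y\in G$. Then $y^{-1}x=e$. Hence $G=G_{F'}$.
\end{proof}

\begin{corollary}\label{cor:tor}
An expansive action of a countable group $\Gamma$ on a compact abelian group $X$ has shadowing if and only if $\widehat X$ is finitely presented over $\Z\Gamma$ and $\Tor_1^{\Z\Gamma}(\widehat X,\ell^1(\Gamma))=0$.
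\end{corollary}

\begin{proof}
If $X=G(F,H)$, we may replace $L$ by the image of $X$ under a coordinate projection, which is abelian. Duality then shows that finite type is equivalent to finite presentation of $\widehat X$.

Assume these conditions. As in Lemma~\ref{lem:linear}, $d^{\mathsf T}$ is a split surjection on $\ell^1$. Let $P$ be its kernel, so that $d\,\li(\Gamma,V)$ is the annihilator of $P$. The space $Z_d$ is the annihilator of the $\ell^1(\Gamma)$-submodule $P'\leq P$ generated by the syzygies. Thus $\Ext^1(\widehat X,\li)=0$ exactly when $P'$ is dense in $P$. Since $P$ is a direct summand of a free module of finite rank, density means $P'=P$. Finally, $P/P'=\Tor_1^{\Z\Gamma}(\widehat X,\ell^1(\Gamma))$.
\end{proof}

\begin{example}\label{ex}
The quotient of $\T^{\Z^2}$ by the constants is the group of $\T$-valued functions on the edges of the square lattice with zero curl. Its linearization is the real curl $d$. The constant function $1$ is a curl. Summing over large squares shows that it is not the curl of a bounded function. By Theorem~\ref{thmA}, this quotient of a full shift does not have shadowing.
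\end{example}

\section{Actions of polycyclic-by-finite groups}\label{secB}

In this section $\Gamma$ is polycyclic-by-finite and $G$ is an arbitrary compact group. As in \cite{Peng}, we treat the totally disconnected, abelian and semisimple parts separately.

\subsection{The identity component}

\begin{lemma}\label{lem:component}
The action on $G$ has shadowing if and only if the action on $G_0$ has shadowing.
\end{lemma}

\begin{proof}
Suppose first that $G$ is totally disconnected, and let $K$ be an open normal subgroup. By Theorem~\ref{thm:KS}, the image of $G$ in $(G/K)^\Gamma$ is some $G(F,H)$. For an $(F,K)$-pseudo-orbit $(x_\gamma)$, the point $(x_\gamma K)_\gamma$ has all its windows in $H$. It is therefore the image of a point of $G$, and this point $K$-shadows $(x_\gamma)$. So every action on a totally disconnected compact group has shadowing, and Lemma~\ref{lem:ext} gives sufficiency.

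For necessity, it is enough to consider neighbourhoods $U=\pi^{-1}(U_1)$, where $\pi:G\to G_1$ is an equivariant quotient of finite type. The action on $G_1/(G_1)_0$ is expansive. Hence there is an open subgroup $O\leq G_1$ with $\bigcap_\gamma\gamma O=(G_1)_0$, and we may assume $U_1\subseteq O$. If $x\in G$ $U$-shadows a pseudo-orbit contained in $G_0$, then the orbit of $\pi(x)$ stays in $O$. Thus $\pi(x)\in(G_1)_0=\pi(G_0)$. Any point of $G_0$ with the same image as $x$ also $U$-shadows the pseudo-orbit.
\end{proof}

\subsection{The abelian case}

We say that a $\Z\Gamma$-module satisfies \emph{condition} (E) if each finitely generated submodule $N$ lies in a finitely generated submodule $N'$ for which $\Ext^1(N',\li)\to\Ext^1(N,\li)$ is zero. This condition depends only on the tensor product of the module with $\Q$.

\begin{lemma}\label{lem:abelian}
Let $\Gamma$ act on compact abelian groups $X$ and $X'$.
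\begin{enumerate}
\item If $\widehat X$ satisfies \textup{(E)}, then the action on $X$ has shadowing.
\item Let $\phi:X\to X'$ be an equivariant homomorphism such that $\widehat\phi\otimes\Q$ is an isomorphism. Suppose that for each identity neighbourhood $U'$ of $X'$ there are $S,V$ such that the image of every $(S,V)$-pseudo-orbit of $X$ is $U'$-shadowed in $X'$. Then $\widehat X$ satisfies \textup{(E)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\T=\R/\Z$. A finite presentation of a module $N$ on generators $\chi_1,\dots,\chi_n$ gives a local operator $d$ with integer coefficients such that $\widehat N=\{x\in(\T^n)^\Gamma:dx=0\}$. Suppose that $N$ maps to a finitely generated module $N'$. Choose generators $\chi'_1,\dots,\chi'_{n'}$ of $N'$ beginning with the images of the $\chi_j$. Let $d'$ be the corresponding operator, and let $p$ be the projection onto the first $n$ coordinates. Then $dp=cd'$ for a local operator $c$. In terms of \eqref{eq:ext}, the restriction map sends the class of $d'u$ to that of $dpu$.

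(1) Fix $\chi_1,\dots,\chi_n\in\widehat X$, let $N$ be the submodule they generate, and take $N'$ from (E). By the closed graph theorem, there is $C$ such that, whenever $d'u$ is bounded, we have $dpu=dv$ for some $v$ with $\|v\|\leq C\|d'u\|$.

Given a pseudo-orbit $(x_\gamma)$, put $x(\gamma)=(\chi'_j(x_\gamma))_j$. For any $\delta>0$, if the pseudo-orbit is accurate enough, then $d'x$ has a real lift $w$ with $\|w\|\leq\delta$. The syzygies of $d'$ are generated by finitely many integral ones. Their values on the translates of $w$ are integers of size $O(\delta)$, so they vanish when $\delta$ is small. Hence $w=d'u$ for some real function $u$.

Choose $v$ as above. Then $d(px-v)=c(d'x-w)=0$ modulo $1$, so $px-v\in\widehat N$. A lift $y\in X$ of this point has $\chi_j(\gamma y)$ within $C\delta$ of $\chi_j(x_\gamma)$, for all $\gamma$ and all $j\leq n$. This proves shadowing.

(2) Let $N\leq\widehat{X'}$ be generated by $\chi_1,\dots,\chi_n$. Choose $\varepsilon>0$ with $2\varepsilon\|d\|<1/2$, and let $U'$ be the set where $(\chi_j)_j$ is within $\varepsilon$ of zero. Take $S,V$ from the hypothesis. Choose a finitely generated $N'\leq\widehat X$ containing $\widehat\phi(N)$, such that $V$ contains the preimage of an identity neighbourhood of $\widehat{N'}$.

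Suppose that $d'u$ is bounded. For small $\tau>0$, the orbit of $\tau u$ modulo $1$ stays in any prescribed neighbourhood of $\widehat{N'}$. Apply Lemma~\ref{lem:defect}(1), lift the resulting pseudo-orbit to $X$, and shadow its image in $X'$. This gives a real function $v$ with $\|v\|\leq2\varepsilon$ and $\tau pu-v\in\widehat N$ modulo $1$. Thus $\tau cd'u-dv$ is integer-valued. Its norm is less than $1$ when $\tau$ is small, so $dpu=d(v/\tau)$. The restriction map is therefore zero. Since $\widehat\phi\otimes\Q$ is an isomorphism, (E) follows.
\end{proof}

\subsection{The semisimple part and the proof of Theorem B}

Put $A=Z(G_0)_0$ and $P=G_0/Z(G_0)=\prod_{i\in I}S_i$. We use two facts from \cite[Chapter~9]{HM}. First, $A\to G_0/[G_0,G_0]$ is surjective with totally disconnected kernel. Second, if $\widetilde S_i$ is the universal cover of $S_i$, then the natural map $\widetilde P=\prod\widetilde S_i\to P$ lifts to a homomorphism $\widetilde P\to G_0$.

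The action on $P$ permutes the factors \cite[Lemma~5.4]{Peng} and lifts to $\widetilde P$. The lift $\widetilde P\to G_0$ is unique, because $\widetilde P$ is perfect. Hence it is equivariant. Let $\Gamma_i$ be the stabilizer of $i\in I$.

\begin{lemma}\label{lem:semisimple}
If every $\Gamma_i$ is finite, then the action on $P$ has shadowing. If the action on $G_0$ has shadowing, then every $\Gamma_i$ is finite.
\end{lemma}

\begin{proof}
The group $\Gamma_i$ acts on $S_i$ and $\widetilde S_i$ by isometries of the Killing metric. The product of the factors in the orbit of $i$ is equivariantly isomorphic to
\[
P_i=\{x\in S_i^\Gamma:x(kg)=k\cdot x(g)\text{ for }k\in\Gamma_i,\ g\in\Gamma\}.
\]
Define $\widetilde P_i\leq\widetilde S_i^\Gamma$ in the same way. Both are of finite type, with any finite generating set of $\Gamma_i$ containing $1$ as a window. Let $D\ni1$ be a set of representatives of the cosets $\Gamma_ig$.

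If $\Gamma_i$ is finite, use it as the window. Any $x\in S_i^\Gamma$ is within $2\df(x)$ of the point $y\in P_i$ defined by $y(kg)=k\cdot x(g)$ for $g\in D$. So $P_i$ has shadowing. The first assertion follows by taking the product over the orbits in $I$.

Suppose that $\Gamma_i$ is infinite, and let $|k|$ be a word length on it. For a unit vector $\xi$ in the Lie algebra and $\tau>0$, define $x\in\widetilde S_i^\Gamma$ by
\[
x(kg)=k\cdot\exp(\tau|k|\xi)\qquad(k\in\Gamma_i,\ g\in D).
\]
Its defect is $O(\tau)$. Lemma~\ref{lem:defect}(1) gives a pseudo-orbit in $\widetilde P_i$, which we map into $G_0$. Suppose that $G_0$ has shadowing. Then, for any $\varepsilon>0$ and all small $\tau$, the image of $x$ in $S_i^\Gamma$ is within $\varepsilon$ of some $y\in P_i$. Since $y(k)=k\cdot y(1)$, all the points $\exp(n\tau\xi)\in S_i$, for $n\geq0$, lie within $\varepsilon$ of $y(1)$. This is impossible for small $\varepsilon$ and $\tau$.
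\end{proof}

\begin{theorem}\label{thmB}
The action on $G$ has shadowing if and only if $\widehat A$ satisfies \textup{(E)} and every $\Gamma_i$ is finite.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:component}, we may assume that $G$ is connected. Suppose that the two conditions hold. The duals of $Z(G)$ and $A$ agree after tensoring with $\Q$, so $Z(G)$ has shadowing by Lemma~\ref{lem:abelian}(1). Lemmas~\ref{lem:semisimple} and~\ref{lem:ext} now give shadowing on $G$. For the converse, apply Lemma~\ref{lem:semisimple}, and apply Lemma~\ref{lem:abelian}(2) to $A\to G/[G,G]$.
\end{proof}

\begin{remark}\label{rem:Z}
For $\Gamma=\Z$ the ring $\Q\Gamma$ is a principal ideal domain, so the restriction maps in (E) are surjective. Thus (E) says that $\Ext^1(N,\li)=0$ for every finitely generated submodule $N$. For $N=\Q\Gamma/(f)$ with $f\neq0$, this group is $\li/f\li$, which vanishes exactly when $f$ has no root on the unit circle. We recover the criterion of \cite{Peng} for automorphisms.
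\end{remark}

\section{Nilpotent groups and unitary representations}\label{secC}

An action on a compact metric space $G$ is \emph{topologically stable} if, for every $\varepsilon>0$, there are a finite $S\subseteq\Gamma$ and $\delta>0$ with the following property. Whenever $\beta$ is an action of $\Gamma$ on $G$ by homeomorphisms, with $\beta_s$ uniformly $\delta$-close to $s$ for $s\in S$, there is a continuous map $h:G\to G$, uniformly $\varepsilon$-close to the identity, such that $h(\beta_\gamma x)=\gamma h(x)$. Unitary representations are regarded as right modules through inversion.

\begin{theorem}\label{thmC}
Let $\Gamma$ be finitely generated and virtually nilpotent, and let $G=G(F,H)$ have linearization $d$. Let $b$ be a local operator whose rows generate the syzygies of $d$, and put $\Delta=dd^*+b^*b$. The following are equivalent:
\begin{enumerate}
\item the action has shadowing;
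\item $\Delta$ is invertible on $\ell^2(\Gamma,W)$;
\item $\Ext^1(M(G),\mathcal H)=0$ for every irreducible unitary representation $\mathcal H$.
\end{enumerate}
These conditions imply topological stability.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Proposition~\ref{prop:nec}, we may use \eqref{eq:localstep}. The operator occurring there factors through the present $b$, so the estimate holds for $b$ after enlarging $C$ and $E'$. Fix a word length, choose $0<\lambda<1$ with $\lambda^{|s|}\geq1/2$ for $s\in E'$, and put
\[
\mathcal Mw(g)=\sup_{h\in\Gamma}\lambda^{|h|}|w(hg)|.
\]
The operator $\mathcal M$ is subadditive and idempotent, and $|w|_{E'}\leq2\mathcal Mw$. Moreover, $\|\mathcal Mw\|_2\leq K\|w\|_2$, where $K=\sum_h\lambda^{|h|}$ is finite by polynomial growth.

Let $w_0=w\in\ell^2(\Gamma,W)$, and define $w_{i+1}=w_i-du_i$ using \eqref{eq:localstep}. Since $bw_i=bw$, we have
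\[
|u_i|\leq2C\mathcal Mw_i,\qquad\mathcal Mw_{i+1}\leq\tfrac12\mathcal Mw_i+2C\mathcal M(bw).
\]
Fix $k$ with $2^{-k}K\leq1/2$. Then $w=du+w_k$, where $\|u\|_2\leq C'\|w\|_2$ and $\|w_k\|_2\leq\frac12\|w\|_2+C'\|bw\|_2$, with $C'$ independent of $w$. Taking the inner product with $w$ gives
\[
\tfrac12\|w\|_2\leq C'\bigl(\|d^*w\|_2+\|bw\|_2\bigr).
\]
So the positive operator $\Delta$ is invertible.

(2)$\Leftrightarrow$(3). Since $\Gamma$ is amenable, (2) says that $\Delta$ is an invertible matrix over $C^*(\Gamma)$. As $bd=0$, the operator $\Delta$ commutes with $dd^*$, and (2) gives
\begin{equation}\label{eq:hodge}
1=d\,(d^*\Delta^{-1})+(\Delta^{-1}b^*)\,b.
\end{equation}
Hence $\ker b=\operatorname{im}d$ in every unitary representation, which is (3). If $\Delta$ is not invertible, then some pure state vanishes on it. This gives an irreducible $\mathcal H$ and $0\neq\xi\in W\otimes\mathcal H$ with $b\xi=0$ and $d^*\xi=0$. Such a vector is not in the image of $d$, so (3) fails.

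(2)$\Rightarrow$(1). For small $c>0$ we have $\Delta^{-1}=c\sum_m(1-c\Delta)^m$. The $m$th term has exponentially small operator norm and is supported in a ball of radius $O(m)$. By polynomial growth, $\Delta^{-1}$ is a matrix over $\ell^1(\Gamma)$. Thus \eqref{eq:hodge} holds on bounded functions, and \eqref{eq:step} holds with $u=d^*\Delta^{-1}w$. The iteration in Proposition~\ref{prop:suff} gives shadowing.

With this choice of $u$, each step of the iteration is equivariant and continuous in the product topology. For small $\delta$, the uniform limit is a continuous equivariant map $r:\{\df\leq\delta\}\to G$ with $\rho_\infty(r(x),x)\leq2C\df(x)$.

Given an action $\beta$ on $G$, define $\Phi:G\to L^\Gamma$ by $\Phi(x)(g)=(\beta_gx)(1)$. Then $\Phi(\beta_\gamma x)=\gamma\Phi(x)$. If $\beta$ is close to the original action on a large finite set $S\supseteq F$, then $\Phi(x)$ is close to $x$ on $S$, uniformly in $x$. By equivariance, $\Phi(x)$ has small defect. The map $h=r\circ\Phi$ proves topological stability.
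\end{proof}

\section{Expansive actions and their quotients}\label{secD}

A linear functional $\varphi$ on a module is \emph{bounded} if it is bounded on the $\Gamma$-orbit of each element. Bounded functionals on $M$ correspond to elements of $\Hom(M,\li)$. Boundedness is unchanged on passing to a subgroup of finite index.

\subsection{Groups that are not virtually nilpotent}

\begin{theorem}\label{thmD1}
Let $\Gamma$ be polycyclic-by-finite and not virtually nilpotent. Then $\Gamma$ has an expansive action without shadowing on a finite-dimensional compact connected abelian group. It also has an expansive action on a compact abelian group with a nonexpansive quotient.
\end{theorem}

\begin{proof}
By Mal'cev's theorem, some subgroup $\Gamma_1$ of finite index has a nilpotent normal subgroup $N$ with $\Gamma_1/N$ free abelian. Some element of $\Gamma_1$ has an eigenvalue on $\Hom(N,\C)$ off the unit circle. Otherwise all eigenvalues would be roots of unity by Kronecker's theorem, and $\Gamma$ would be virtually nilpotent by Hall's criterion. See \cite{Segal} for these facts on polycyclic groups.

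Taking a common eigenvector, we obtain a character $a:\Gamma_1/N\to\overline\Q^{\times}$ with $|a|\not\equiv1$, and a nonzero homomorphism $c:N\to\C$ with $c(gng^{-1})=a(g)c(n)$. An abelian group has no cohomology with coefficients in a nontrivial complex character. By inflation--restriction, $c$ therefore extends to $\Gamma_1$ so that
\[
c(sg)=c(s)+a(s)c(g).
\]

We next adjust the Galois conjugates of $a$. Choose a basis $\gamma_1,\dots,\gamma_m$ of $\Gamma_1/N$ with $\kappa=|a(\gamma_1)|\neq1$. By weak approximation, there is $\tau\in\Q(\kappa)$ with $|\tau|<2\kappa$ and $|\tau^v|>1+|\kappa^v|^2$ for every other embedding $v$ of this real field. Let $\mu$ be a root of $X^2-\tau X+\kappa^2$. Then $|\mu|=\kappa$, and no conjugate of $\mu$ lies on the unit circle. Define a character $\psi$ of $\Gamma_1/N$ by $\psi(\gamma_1)=\mu$ and $\psi(\gamma_j)=a(\gamma_j)$ for $j>1$. Then $\chi=\psi/a$ is unitary.

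Let $M_1$ be the ring generated by $\psi(\Gamma_1)$, viewed as a cyclic $\Z\Gamma_1$-module. Its complexification is the sum of the one-dimensional modules given by the conjugates of $\psi$. None of these is unitary, so $\Hom(M_1,\li)=0$. On the other hand, the function $u=\chi c$ satisfies
\[
u(sg)-\psi(s)u(g)=\chi(sg)c(s),
\]
which is bounded in $g$ for each $s$. The solutions of $u(sg)=\psi(s)u(g)$ are the multiples of $\psi$. They are constant on $N$, whereas $\chi c$ is unbounded on $N$. By \eqref{eq:ext}, $\Ext^1(M_1,\li)\neq0$.

Put $M=M_1\otimes_{\Z\Gamma_1}\Z\Gamma$. This module is finitely presented, and it is torsion-free of finite rank over $\Z$. As a $\Gamma_1$-module, $\li(\Gamma)$ is a finite power of $\li(\Gamma_1)$. Hence $\Hom(M,\li)=0$ and $\Ext^1(M,\li)\neq0$. By Theorem~\ref{thmA}, the action on $\widehat M$ is expansive and does not have shadowing.

By \cite[Theorem~3.1]{CL}, $M=P/M'$ for a module $P$ presented by a square matrix over $\Z\Gamma$ that is invertible over $\ell^1(\Gamma)$. Both $\Hom(P,\li)$ and $\Ext^1(P,\li)$ vanish, so $\Hom(M',\li)\cong\Ext^1(M,\li)\neq0$. Thus $\widehat P$ is expansive and its quotient $\widehat{M'}$ is not.
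\end{proof}

\subsection{Nilpotent groups of the form $\Z^k\rtimes\Z$}

The positive part of Theorem~D rests on the following statement.

\begin{proposition}\label{prop:sub}
Let $\Gamma=\Z^k\rtimes\langle t\rangle$ be nilpotent. If a finitely generated $\C\Gamma$-module has no nonzero bounded functional, then neither does any of its submodules.
\end{proposition}

For the proof we use left modules, which is harmless by inversion. Put $R=\C\Gamma$, and regard $\mathcal O=\C[\Z^k]$ as the ring of trigonometric polynomials on $\T^k$. Then $tat^{-1}=a\circ\sigma$ for $a\in\mathcal O$, where $\sigma$ is a unipotent automorphism of $\T^k$. A functional $\varphi$ is \emph{based at} $y\in\T^k$ if $\varphi(am)=a(y)\varphi(m)$ for all $a\in\mathcal O$.

Suppose that $M$ is generated by the entries of a column $\mathbf e$ and has no nonzero bounded functional. By the Hahn--Banach theorem, the seminorm induced on $M$ by the $\ell^1$-norm is zero. Hence
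\begin{equation}\label{eq:lop}
\mathbf e=h\mathbf e
\end{equation}
for a square matrix $h$ over the group ring whose rows have $\ell^1$-norm at most $1/2$. This holds over $\R$ as well as over $\C$.

\begin{lemma}\label{lem:based}
A finitely generated $R$-module $N$ with a nonzero bounded functional has a nonzero bounded functional based at some point.
\end{lemma}

\begin{proof}
Suppose that there is no such based functional, and let $\mathbf n$ be a column of generators. For a matrix $h=\sum_ih_it^i$, let $|h|(y)$ be the largest row sum of $\sum_i|h_i(y)|$, with absolute values taken entrywise.

Fix $y$, with maximal ideal $\mathfrak m_y\subseteq\mathcal O$. The space $N/\mathfrak m_yN$ is spanned by the entries of the $t^i\mathbf n$. Applying the Hahn--Banach argument to it gives $\mathbf n=h^{(y)}\mathbf n$ with $|h^{(y)}|(y)<1/4$. This inequality persists near $y$. Combine finitely many of the $h^{(y)}$ using a partition of unity, and approximate the partition by trigonometric polynomials with sum $1$. We obtain $\mathbf n=h\mathbf n$ with $|h|\leq1/2$ everywhere.

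Then $|h^m|\leq2^{-m}$, so every coefficient of $h^m$ over $\Gamma$ has modulus at most $2^{-m}$. By polynomial growth, $\|h^m\|_1\to0$. Since $\mathbf n=h^m\mathbf n$, every bounded functional on $N$ is zero.
\end{proof}

We now begin the proof of Proposition~\ref{prop:sub}. Suppose that $M$ is a counterexample. By Lemma~\ref{lem:based}, some submodule has a nonzero bounded functional based at a point $y_0$. We first reduce to the orbit closure of $y_0$.

For a character $\lambda\in\Z^k$, the sequence $\lambda(\sigma^jy_0)$ has the form $\exp(2\pi\sqrt{-1}\,q(j))$ for a real polynomial $q$. Let $\Lambda$ be the subgroup of those $\lambda$ for which this sequence is periodic. Then $\Z^k/\Lambda$ is torsion-free. After replacing $t$ by a power, we may assume that the periodic sequences are constant. By Weyl's theorem, both half-orbits of $y_0$ are equidistributed in
\[
Y=\{y:\lambda(y)=\lambda(y_0)\text{ for all }\lambda\in\Lambda\}.
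\]
This is a coset of a subtorus, and $\sigma$ preserves $Y$ and its Haar measure.

Let $\mathcal T$ be the class of finitely generated $R$-modules in which no submodule has a nonzero bounded functional based at $y_0$. It is closed under quotients and extensions. By \eqref{eq:lop}, $M$ is a quotient of $R^\nu/R^\nu(1-h)$ for some $\nu$. We shall reach a contradiction by proving that the latter module belongs to $\mathcal T$.

\begin{lemma}\label{lem:AR}
Let $z\in\mathcal O$ vanish at $y_0$ and act as an $R$-endomorphism of a finitely generated module $M_1$. If $M_1/zM_1\in\mathcal T$, then $M_1\in\mathcal T$.
\end{lemma}

\begin{proof}
Each $z^jM_1/z^{j+1}M_1$ is a quotient of $M_1/zM_1$, so $M_1/z^jM_1\in\mathcal T$ for all $j$. Let $N\leq M_1$. The increasing chain $\{m:z^jm\in N\}$ stabilizes, and hence $N\cap z^jM_1\subseteq zN$ for large $j$. A bounded functional on $N$ based at $y_0$ vanishes on $zN$. It therefore descends to a submodule of $M_1/z^jM_1$, and so it is zero.
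\end{proof}

Choose a basis $\lambda_1,\dots,\lambda_q$ of $\Lambda$ in which $\sigma$ is unitriangular, and put $z_i=\lambda_i-\lambda_i(y_0)$. Since $\lambda_i(\sigma y_0)=\lambda_i(y_0)$, each $z_i$ is central in $R$ modulo the preceding ones. Moreover, $\mathcal O/(z_1,\dots,z_q)$ is the ring $\mathcal O_Y$ of Laurent polynomials on $Y$. By repeated use of Lemma~\ref{lem:AR}, it suffices to prove that $P\in\mathcal T$, where $P$ is the module over $\mathcal O_Y\rtimes\Z$ with a column $\mathbf e$ of $\nu$ generators and the relation $\mathbf e=h\mathbf e$.

\subsection{Stable and unstable solutions}

Let $N\leq P$ be generated by the entries of $\mathbf n=g\mathbf e$. Choose $r\geq1$ and write $h=\sum_{|j|\leq r}h_jt^j$ and $g=\sum_{|j|\leq r}g_jt^j$. For $y\in Y$ and $u:\Z\to\C^\nu$, put
\begin{align*}
(f_yu)(i)&=u(i)-\sum_jh_j(\sigma^iy)u(i+j),\\
(g_yu)(i)&=\sum_jg_j(\sigma^iy)u(i+j).
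\end{align*}
We call $u$ a \emph{solution at $y$} if $f_yu=0$.

The operator $f_y$ is invertible on bounded sequences by the Neumann series. The matrix entries of its inverse are $O(\theta^{|i-j|})$ uniformly in $y$, where $\theta=2^{-1/r}$. They are smooth in $y$. Indeed, $h^m$ has exponentially small $\ell^1$-norm and, by unipotence, involves only characters of size polynomial in $m$.

Let $u$ be a solution and $p\in\Z$. The sequence $f_y(1_{\geq p}u)$ is supported in $[p-r,p+r]$ and depends only on $u|_{[p,p+2r]}$. Put
\[
u^\un=1_{\geq p}u-f_y^{-1}\bigl(f_y(1_{\geq p}u)\bigr),\qquad u^\st=u-u^\un,
\]
where $f_y^{-1}$ is the inverse on bounded sequences. These are solutions, $u^\un$ is bounded on the left, and $u^\st$ is bounded on the right. Since bounded solutions vanish, this decomposition is unique and independent of $p$. We record the following consequence.
\begin{itemize}
\item[$(*)$] The values $u^\st(i)$ for $i\geq p$, and $u^\un(i)$ for $i<p$, are linear functions of $u|_{[p,p+2r]}$. Their coefficients are smooth in $y$ and are $O(\theta^{|i-p|})$ uniformly.
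\end{itemize}

Choose coordinates on $Y$ and a countable subfield $\mathbb F\subseteq\C$ over which $h$, $g$ and $\sigma|_Y$ are defined. Let $K$ be the field of rational functions on $Y$ over $\mathbb F$. Call $y\in Y$ \emph{generic} if it is forward recurrent and no nonzero Laurent polynomial over $\mathbb F$ vanishes at it. Generic points form an invariant set of full measure, so they are dense. Every element of $K$ is defined and continuous at each generic point.

Let $P_K$ be the $K$-vector space generated by the entries of the $t^i\mathbf e$, subject to the relations $t^i(1-h)\mathbf e=0$. For generic $y$, evaluation embeds $K$ in $\C$, and the solutions at $y$ are the $K$-linear maps $P_K\to\C$. Let $N_K\leq P_K$ be spanned by the entries of the $t^i\mathbf n$.

For a long finite interval $I$, let $P_I$ be the $\mathcal O_Y$-module generated by the $t^i\mathbf e$ with $i\in I$, subject to the above relations for those $i$ with $[i-r,i+r]\subseteq I$. At every $y\in Y$, the square block of these relations on the interior sites is invertible, since $\|h\|\leq1/2$. Thus $P_I$ is free over the local ring at $y$, with the $2r\nu$ boundary generators as a basis. The corresponding spaces over $K$ have direct limit $P_K$, so $\dim_KP_K\leq2r\nu$.

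Fix an interval $J\supseteq[0,2r]$ such that the $t^i\mathbf e$ with $i\in J$ span $P_K$ and the $t^i\mathbf n$ with $i\in J$ span $N_K$.

\begin{lemma}\label{lem:split}
Let $y$ be generic and let $u$ be a solution at $y$ with $g_yu=0$. Then $g_yu^\st=g_yu^\un=0$.
\end{lemma}

\begin{proof}
Let $U$ be the finite-dimensional space of solutions with $g_yu=0$. Let $U^\st$ and $U^\un$ consist of its elements that are bounded on the right and on the left, respectively. These subspaces meet trivially. Choose a complement $U'$ of $U^\st$ in $U$. It is enough to prove that $\dim U^\un\geq\dim U'$.

Write $|u|_p$ for the Euclidean norm of $u|_{p+J}$. Since $\sigma^py$ is generic, this is a norm on the solutions at $y$. The map $u\mapsto u^\un$ is injective on $U'$. By $(*)$, there is therefore $C$ such that $|u|_0\leq C|u|_p$ for all $u\in U'$ and all large $p$. Applying $(*)$ to $u^\st$ at $0$ and to $u^\un$ at $p$, we obtain
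\begin{equation}\label{eq:left}
|u(i)|\leq C'|u|_p\qquad(u\in U',\ 0\leq i<p),
\end{equation}
with $C'$ independent of $p$.

Choose $p_n\to\infty$ with $\sigma^{p_n}y\to y$. For each $n$, take a basis of $U'$ that is orthonormal for $|\cdot|_{p_n}$, and translate it by $p_n$ to obtain solutions at $\sigma^{p_n}y$. Each coordinate of such a solution is a fixed $K$-linear combination of its coordinates in $J$. So a subsequence of these bases converges pointwise to an orthonormal family in $U$. By \eqref{eq:left}, its members are bounded on the left. Hence $\dim U^\un\geq\dim U'$.
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[End of the proof of Proposition~\ref{prop:sub}]
Let $\varphi$ be a bounded functional on $N$ based at $y_0$. We show that $\varphi(\mathbf n)=0$. Since any element of $N$ can be included among the generators, this will prove that $P\in\mathcal T$.

Choose a $K$-linear projection $\pi:P_K\to N_K$. For a solution $u$ at a generic point $y$, put $\widetilde u=u\circ\pi$ and $w=g_yu$. Then $g_y\widetilde u=w$, and
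\[
\widetilde u|_J=Q(y)\,w|_J
\]
for a fixed matrix $Q$ over $K$. By Lemma~\ref{lem:split}, $g_yu^\st=g_y\widetilde u^\st$ and $g_yu^\un=g_y\widetilde u^\un$.

Let $p<-r$ and $p'>r$. Apply the preceding paragraph to the translates of $u$ by $p$ and by $p'$. Use $(*)$ at $p$ for the stable part and at $p'$ for the unstable part. We obtain
\begin{equation}\label{eq:relation}
w(0)=A_p(y)\,w|_{p+J}+A_{p'}(y)\,w|_{p'+J}.
\end{equation}
Here $A_p(y)$ is the product of a smooth matrix of size $O(\theta^{|p|})$ with $Q(\sigma^py)$, and likewise for $p'$.

Let $\Omega\subseteq Y$ be a nonempty open set on which $Q$ is regular and bounded. Both half-orbits of $y_0$ are equidistributed, so there are arbitrarily large $-p$ and $p'$ with $\sigma^py_0,\sigma^{p'}y_0\in\Omega$. For these choices, $A_p$ and $A_{p'}$ are smooth near $y_0$, and their values at $y_0$ tend to zero. It therefore suffices to prove that, for fixed such $p$ and $p'$, the bounded sequence $w(i)=\varphi(t^i\mathbf n)$ satisfies \eqref{eq:relation} at $y_0$.

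Put $J'=\{0\}\cup(p+J)\cup(p'+J)$, and write \eqref{eq:relation} as $a(y)w|_{J'}=0$. Choose $I$ so large that every $K$-linear relation in $P_K$ among the entries of the $t^i\mathbf n$, for $i\in J'$, follows from the defining relations of $P_I$. Let $B$ be the matrix expressing these entries in the boundary basis of $P_I$. It has entries in $K$ and is regular at $y_0$. For generic $y$, the column space of $B(y)$ consists of the vectors $(g_yu)|_{J'}$, where $u$ is a solution. Thus $aB=0$ at all generic points near $y_0$, and by continuity in a neighbourhood of $y_0$.

Let $\mathcal O_{y_0}$ be the local ring of $\mathcal O_Y$ at $y_0$. Taking Taylor series gives $aB=0$ over the completion of $\mathcal O_{y_0}$. This completion is flat over $\mathcal O_{y_0}$. Hence each row of $a(y_0)$ is a linear combination of values $a'(y_0)$, where $a'$ is a row over $\mathcal O_{y_0}$ with $a'B=0$. After multiplication by a Laurent polynomial that does not vanish at $y_0$, each $a'$ is a relation in $P$ among the entries of the $t^i\mathbf n$. Since $\varphi$ is based at $y_0$, we get $a'(y_0)w|_{J'}=0$. Therefore $a(y_0)w|_{J'}=0$, as required.
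\end{proof}

\begin{theorem}\label{thmD2}
Suppose that $\Gamma$ has a nilpotent subgroup of finite index of the form $\Z^k\rtimes\Z$, and let $\Gamma$ act expansively on a compact group $G$. Then the action has shadowing. For every closed invariant normal subgroup $N$, the action on $G/N$ is expansive.
\end{theorem}

\begin{proof}
By complexification and passage to finite index, Proposition~\ref{prop:sub} applies to finitely generated $\R\Gamma$-modules. The actions on $G$ and $G/N$ are of finite type by Theorem~\ref{thm:KS}. By Theorem~\ref{thmA}, $M(G)$ has no nonzero bounded functional. The same is then true of its submodule $M(G/N)$, so the action on $G/N$ is expansive.

By \eqref{eq:lop}, $M(G)=P/M'$, where $P$ is presented by a square matrix invertible over $\ell^1(\Gamma)$. Thus $\Hom(P,\li)=\Ext^1(P,\li)=0$. Proposition~\ref{prop:sub} gives $\Hom(M',\li)=0$. The exact sequence
\[
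\Hom(M',\li)\longrightarrow\Ext^1(M(G),\li)\longrightarrow\Ext^1(P,\li)
\]
and Theorem~\ref{thmA} show that the action has shadowing.
\end{proof}

If $\Z^k\rtimes\langle t\rangle$ is virtually nilpotent, then some power $t^m$ acts unipotently on $\Z^k$, and $\Z^k\rtimes\langle t^m\rangle$ is nilpotent. Theorem~D therefore follows from Theorems~\ref{thmD1} and~\ref{thmD2}.

\begin{thebibliography}{99}

\bibitem{Aoki} N.~Aoki, \emph{Topological stability of solenoidal automorphisms}, Nagoya Math. J. \textbf{90} (1983), 119--135.

\bibitem{AD} N.~Aoki and M.~Dateyama, \emph{The OE-property of group automorphisms}, J. Math. Soc. Japan \textbf{36} (1984).

\bibitem{Bh} S.~Bhattacharya, \emph{Ergodicity of algebraic actions of nilpotent groups}, arXiv:1706.05647.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem{CLee} N.-P. Chung and K.~Lee, \emph{Topological stability and pseudo-orbit tracing property of group actions}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1047--1057.

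\bibitem{CL} N.-P. Chung and H.~Li, \emph{Homoclinic groups, IE groups, and expansive algebraic actions}, Invent. Math. \textbf{199} (2015), 805--858.

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES \textbf{101} (2005), 243--268.

\bibitem{Hall} P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{HM} K.~H. Hofmann and S.~A. Morris, \emph{The Structure of Compact Groups}, 3rd ed., De Gruyter, 2013.

\bibitem{Kazhdan} D.~Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{KS} B.~Kitchens and K.~Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 691--735.

\bibitem{Mey} T.~Meyerovitch, \emph{Pseudo-orbit tracing and algebraic actions of countable amenable groups}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1701.01318.

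\bibitem{OT} A.~V. Osipov and S.~B. Tikhomirov, \emph{Shadowing for actions of some finitely generated groups}, Dyn. Syst. \textbf{29} (2014), 337--351.

\bibitem{Peng} D.~Peng, \emph{Shadowing endomorphisms of compact groups}, arXiv:2608.00955.

\bibitem{PengLC} D.~Peng, \emph{Shadowing and hyperbolicity for endomorphisms of locally compact groups}, arXiv:2606.27647.

\bibitem{PT} S.~Yu. Pilyugin and S.~B. Tikhomirov, \emph{Shadowing in actions of some Abelian groups}, Fund. Math. \textbf{179} (2003), 83--96.

\bibitem{SS} R.~J. Sacker and G.~R. Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations \textbf{15} (1974), 429--458.

\bibitem{Schmidt} K.~Schmidt, \emph{Dynamical Systems of Algebraic Origin}, Birkh\"auser, 1995.

\bibitem{Segal} D.~Segal, \emph{Polycyclic Groups}, Cambridge Univ. Press, 1983.

\bibitem{Tessera} R.~Tessera, \emph{Left inverses of matrices with polynomial decay}, J. Funct. Anal. \textbf{259} (2010); arXiv:0801.1532.

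\end{thebibliography}

\end{document}
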